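\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{The arithmetic of tight closure by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Brenner and Katzman
that in $\K[x,y,z]/(x^7+y^7-z^7)$ the element $x^3y^3$ lies in the tight
closure of $(x^4,y^4,z^4)$ in every characteristic $p\equiv 3 \bmod 7$ and
in no characteristic $p\equiv 2\bmod 7$. Both assertions come down to a
count of monomials in two variables. The proof uses no vector bundles, no
determinants and no computer. As a supplement we settle the other non-zero
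remainders modulo $7$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent
We begin by recalling the two closure operations which appear in this note.
Let $I$ be an ideal in a Noetherian ring $R$ of prime characteristic $p$.
For a power $q$ of $p$ put $I^{[q]}=(a^q : a\in I)$. An element $f$ lies in
the \emph{Frobenius closure} $I^F$ if $f^q\in I^{[q]}$ for some $q$. It lies
in the \emph{tight closure} $I^*$ of M.~Hochster and C.~Huneke \cite{HH} if
$cf^q\in I^{[q]}$ for all large $q$, where $c$ is a fixed element outside
the minimal primes of $R$. Thus $I^F\subseteq I^*$.

\smallskip\noindent
If $R$, $I$ and $f$ are defined over $\ZZ$, then one can test $f\in I^*$
modulo each prime, and the containment is said to hold in characteristic
zero when it fails for only finitely many primes. Hochster, Huneke and
M.~Katzman asked whether an ideal which is tightly closed in this sense
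remains tightly closed modulo almost every prime. H.~Brenner and Katzman
\cite{BK} showed that it need not. Their main theorem, which is
Theorem~\ref{main} below, rests on the example
\[
R=\K[x,y,z]/(x^7+y^7-z^7),\qquad I=(x^4,y^4,z^4),\qquad f=x^3y^3 ,
\]
where $\K$ is a field of characteristic $p$. Here $f\in I^*$ for
$p\equiv 3\bmod 7$, whereas $f\notin I^*$ for $p\equiv 2\bmod 7$.

\smallskip\noindent
Most of the work in \cite{BK} goes into the non-containment. The instability
of a Frobenius pull-back of a syzygy bundle, the description of tight closure
by torsors and an ampleness criterion reduce it to
$f^{p^2}\notin I^{[p^2]}$. This is proved by transforming a matrix of
binomial coefficients until a determinant formula of van Zeipel applies, and
the primes $2$ and $23$ are left to a computer. The same formula gives the
containment. Binomial determinants had been used earlier for tight closure
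computations by A.~Singh \cite{Singh}. Later D.~Brinkmann and A.~Kaid
\cite[Example 5.6]{BrinkmannKaid} obtained the containment for infinitely
many primes in another way, from strong semistability, which they detect by
Han's theorem on syzygy gaps. We know of no second proof of the
non-containment.

\smallskip\noindent
The proof given here has two ingredients. The first replaces the geometry:
for $p\equiv 2\bmod 7$ we enlarge $I^{[p]}$ to an ideal extended from
$\K[x,y]$, a ring in which every ideal is tightly closed. The second replaces
the matrices: a non-zero polynomial of degree less than $p$ which is
divisible by $(X+1)^m$ has more than $m$ terms. Both facts are known, and we
include their short proofs. The first is due to Hochster and Huneke
\cite[Theorem 4.4]{HH}. The second is the analogue in characteristic $p$ of a
lemma of Haj\'os, and we take it, with its proof, from P.~Frenkel's note on
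Chebotar\"ev's theorem \cite[Lemma 2]{Frenkel}. The substitution $X=x^7$,
$Y=y^7$ and the two membership problems to which it leads are already in
\cite{BK}. What we add is that these problems decide the tight closure
directly, and that each is solved by counting.

\smallskip\noindent
Sections 1 to 3 contain the whole argument, for all fields and all primes in
the two classes. In Section 4 we deduce the theorem and then, as a
supplement, confirm the pattern for the other remainders which was suggested
on numerical grounds in \cite[Remark 4.5]{BK}.

\section{Reduction to a polynomial ring}

\noindent
From now on $R$, $I$ and $f$ are as in the example. Put $X=x^7$, $Y=y^7$ and
$Z=z^7=X+Y$, and consider the polynomial rings
\[
S=\K[X,Y]\ \subset\ P=\K[x,y]
\]
inside $R$. The ring $R$ is free over $P$ with basis $1,z,\dots,z^6$, and $P$
is free over $S$ with basis $x^iy^j$, $0\le i,j\le 6$. We grade $S$ by
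$\deg X=\deg Y=1$ and write
\[
J_m=(X^m,Y^m,Z^m)\subseteq S .
\]

\begin{lemma}\label{contraction}
If $\mathfrak a$ is an ideal of $P$ and $h\in P\cap(\mathfrak aR)^*$, then
$h\in\mathfrak a$.
\end{lemma}

\begin{proof}
Choose $0\ne c\in R$ with $ch^q\in\mathfrak a^{[q]}R$ for all large $q$, and
let $c_0\in P$ be a non-zero coordinate of $c$ in the basis $1,z,\dots,z^6$.
Then $c_0h^q\in\mathfrak a^{[q]}$. The Frobenius map of the polynomial ring
$P$ is flat, so
\[
c_0\in(\mathfrak a^{[q]}:h^q)=(\mathfrak a:h)^{[q]}\subseteq(\mathfrak a:h)^q
\]
for all large $q$. By Krull's intersection theorem, $(\mathfrak a:h)=P$.
\end{proof}

\begin{proposition}\label{reduction}
Let $q=7k+2$ be a power of $p$. If $f\in I^*$, then $(XY)^{3k}\in J_{4k+1}$.
\end{proposition}

\begin{proof}
Since $4q=7(4k+1)+1$, we have $I^{[q]}\subseteq J_{4k+1}R$. By the definition
of tight closure, $f\in I^*$ implies
$f^q\in(I^{[q]})^*\subseteq(J_{4k+1}R)^*$. Lemma~\ref{contraction} gives
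\[
x^6y^6(XY)^{3k}=f^q\in J_{4k+1}P .
\]
Now take the coordinate of the basis element $x^6y^6$ of $P$ over $S$.
\end{proof}

\section{The case $p\equiv 2\bmod 7$}

\noindent
The following lemma will serve in this section and in the next.

\begin{lemma}\label{basis}
Let $0\le n<p$. Any $m$ distinct monomials of degree $n$ in $X$ and $Y$ form
a $\K$-basis of $(S/(Z^m))_n$.
\end{lemma}

\begin{proof}
Since $S=\K[Y,Z]$ and $m\le n+1$, this space has the basis $Z^jY^{n-j}$,
$0\le j<m$. So we only need linear independence. Setting $Y=1$, we see that
it suffices to prove the following: \emph{a non-zero $F\in\K[X]$ of degree
less than $p$ which is divisible by $(X+1)^m$ has at least $m+1$ terms.}

This is clear for $m=0$. Let $m>0$. After dividing by a power of $X$ we may
assume that $F(0)\neq0$. The derivative $F'$ is non-zero, because
$0<\deg F<p$, and it is divisible by $(X+1)^{m-1}$. By induction it has at
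least $m$ terms. Hence $F$ has at least $m$ terms besides its constant term.
\end{proof}

\noindent
For $m-1\le n<2m$, each of $X^m$ and $Y^m$ divides $n-m+1$ monomials of
degree $n$, and no such monomial is divisible by both. Thus
\begin{equation}\label{count}
(X^m,Y^m)\ \text{ contains exactly }\ 2(n-m+1)\ \text{ monomials of degree } n.
\end{equation}

\begin{proposition}\label{two}
If $p\equiv2\bmod 7$, then $f\notin I^*$.
\end{proposition}

\begin{proof}
Write $p=7\ell+2$ and put $m=4\ell+1$, $n=6\ell<p$. By \eqref{count}, the
degree $n$ part of $(X^m,Y^m)$ is spanned by $4\ell=m-1$ monomials, and
$(XY)^{3\ell}$ is not one of them. By Lemma~\ref{basis}, these monomials
together with $(XY)^{3\ell}$ are linearly independent modulo $Z^m$. Hence
$(XY)^{3\ell}\notin J_m$, and Proposition~\ref{reduction} with $q=p$ shows
that $f\notin I^*$.
\end{proof}

\section{The case $p\equiv 3\bmod 7$}

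\begin{proposition}\label{three}
If $p\equiv3\bmod 7$, then $f^p\in I^{[p]}$, and so $f\in I^F\subseteq I^*$.
\end{proposition}

\begin{proof}
Write $p=7\ell+3$ and put $m=4\ell+2$, $n=6\ell+2<p$. By \eqref{count}, the
ideal $(X^m,Y^m)$ now contains $m$ monomials of degree $n$. By
Lemma~\ref{basis} they span $S_n$ modulo $Z^m$, so $S_n\subseteq J_m$. Since
$7m=4p+2$, we obtain
\[
f^p=x^2y^2(XY)^{3\ell+1}\in J_mR\subseteq I^{[p]} . \qedhere
\]
\end{proof}

\section{Conclusions and remarks}

\noindent
The two cases yield the main theorem of \cite{BK}.

\begin{theorem}[{Brenner and Katzman \cite[Theorem 4.1]{BK}}]\label{main}
Consider the ring $\K[x,y,z]/(x^7+y^7-z^7)$ over an arbitrary field $\K$ of
characteristic $p>0$. The containment $x^3y^3\in(x^4,y^4,z^4)^*$ holds for
all $p\equiv3\bmod7$ and fails for all $p\equiv2\bmod7$. In particular, it
holds for infinitely many primes and fails for infinitely many primes.
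\end{theorem}

\begin{proof}
The first assertion consists of Propositions \ref{two} and \ref{three}. By
Dirichlet's theorem \cite[Chapter VI]{Serre}, every non-zero class modulo $7$
contains infinitely many primes.
\end{proof}

\begin{remark}
The question recalled in the introduction is now answered as in
\cite[Corollary 4.2]{BK}. Over $\QQ$, the tightly closed ideal
$\mathfrak b=I^*$ does not contain $f$, by Proposition~\ref{two}. By generic
freeness $f$ stays outside the reduction $\mathfrak b_p$ for almost all $p$.
But $f\in(\mathfrak b_p)^*$ for $p\equiv3\bmod7$, by Proposition~\ref{three}.
\end{remark}

\begin{remark}
The freeness of $R$ over $P$ and the regularity of $P$ are also used in the
proof of \cite[Proposition 2.4]{BK}, but there only to pass from the exponent
$p$ to the exponent $p^2$. Lemma~\ref{contraction} applies them to all
exponents at once and removes the multiplier $c$ as well. This is why the
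geometry, and with it the restriction $p\ge31$ imposed by the genus, can be
dropped. The geometric approach gives further information, for instance a
lower bound for the Hilbert--Kunz multiplicity of $I$, which we do not
pursue.
\end{remark}

\noindent
We turn to the other remainders modulo $7$; nothing below is needed for
Theorem~\ref{main}. Two of them require a version of Lemma~\ref{basis} for
degrees $n\ge p$. Call a finite set of integers \emph{balanced} if, for each
power $Q$ of $p$, the numbers of its elements in any two classes modulo $Q$
differ by at most one. This notion and its effect on the Vandermonde product
come from the theory of integer-valued polynomials; see
\cite[Lemma 1]{PV} and its proof.

\begin{lemma}\label{balanced}
If $\{e_0,\dots,e_{m-1}\}\subseteq\{0,\dots,n\}$ is a balanced set with $m$
elements, then the monomials $X^{e_i}Y^{n-e_i}$ form a basis of
$(S/(Z^m))_n$.
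\end{lemma}

\begin{proof}
Substitute $X=Z-Y$. In the basis $Z^jY^{n-j}$, $0\le j<m$, the monomials have
the coordinates $(-1)^{e_i-j}\binom{e_i}{j}$. By Vandermonde's formula this
integer matrix has determinant
\[
\pm\prod_{i<j}(e_j-e_i)\Big/\prod_{i<j}(j-i).
\]
The exponent of $p$ in the numerator is the sum over $Q=p,p^2,\dots$ of the
number of pairs $i<j$ with $e_i\equiv e_j\bmod Q$. For a balanced set this
number depends only on $m$ and $Q$. As $\{0,\dots,m-1\}$ is balanced too, the
determinant is prime to $p$.
\end{proof}

\noindent
In the next statement, the containment $f\in I^*$ for $p\equiv\pm1\bmod7$
also follows from the results of \cite{BrinkmannKaid}.

\begin{proposition}\label{all}
Let $p\ne7$. Then $f\in I^*$ if and only if $p\equiv1,3,5,6\bmod7$, and
$f\in I^F$ if and only if $p\equiv3,5,6\bmod7$.
\end{proposition}

\begin{proof}
The remainders $2$ and $3$ have been treated. Let $p=7\ell+5$ or $p=7\ell+6$.
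In degree $6\ell+4<p$, the count \eqref{count} and Lemma~\ref{basis} give
\[
(XY)^{3\ell+2}\in(X^{4\ell+3},Y^{4\ell+3},Z^{4\ell+4}).
\]
Multiplying by $xy$ in the first case and by $x^4y^4$ in the second, we get
$f^p\in I^{[p]}$.

For the remainders $4$ and $1$ we use the sets
\[
E_s(k)=\{0,\dots,2k-1\}\cup\{sk\}\cup\{4k+1,\dots,6k\},\qquad s=2,3,
\]
which have $4k+1$ elements. Lemma~\ref{balanced} has two consequences.
\begin{enumerate}
\item[(a)] If $E_3(k)$ is balanced, then $(XY)^{3k}\notin J_{4k+1}$. Indeed,
in degree $6k$ the exponents other than $3k$ give exactly the monomials of
$(X^{4k+1},Y^{4k+1})$.
\item[(b)] If $E_2(k)$ is balanced, then $S_{6k+1}\subseteq J_{4k+1}$.
Indeed, in degree $6k+1$ all the exponents give monomials of
$(X^{4k+1},Y^{4k+1})$.
\end{enumerate}
Balance needs to be checked only for $Q\le 6k$, since for larger $Q$ no two
elements of $E_s(k)$ are congruent.

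Let $p=7\ell+4$. Then $p^2=7k+2$ with $k=\ell p+4\ell+2$, so only $Q=p$
matters. Modulo $p$ we have $2k\equiv\ell$, $3k\equiv5\ell+2$ and
$4k\equiv2\ell$. Hence $E_3(k)$ reduces to complete residue systems together
with the distinct residues
\[
0,\dots,\ell-1,\qquad 2\ell+1,\dots,3\ell,\qquad 5\ell+2 .
\]
So it is balanced, and $f\notin I^*$ by (a) and Proposition~\ref{reduction}
with $q=p^2$.

Finally let $p\equiv1\bmod7$, and let $q=7k+1>1$ be any power of $p$. If
$Q=7k'+1$ is a power of $p$ with $1<Q<q$, then $Q$ divides $q-Q=7(k-k')$, so
$k\equiv k'\bmod Q$. Hence $E_s(k)$ reduces modulo $Q$ to complete residue
systems together with the distinct residues in $E_s(k')$. Thus $E_2(k)$ and
$E_3(k)$ are balanced. We have
\[
f^q=x^3y^3(XY)^{3k},\qquad I^{[q]}=(x^4X^{4k},\,y^4Y^{4k},\,z^4Z^{4k}).
\]
Grade $R$ by $(\ZZ/7\ZZ)^3$ according to the exponents of $x,y,z$. In degree
$(3,3,0)$ the component of $R$ is $x^3y^3S$ and that of $I^{[q]}$ is
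$x^3y^3J_{4k+1}$. So (a) gives $f^q\notin I^{[q]}$ and (b) gives
$Xf^q\in I^{[q]}$. As $q$ was arbitrary and $X$ is not a zero divisor, $f$
lies in $I^*$ but not in $I^F$.
\end{proof}

\noindent
For this example, then, the primes with $f\in I^*$ are described by
congruences, as asked in general in \cite[Question 4.11]{BK}. The following
special case of that question seems a natural next test for the method.

\begin{question}
Fix positive integers $a$, $d$ and a monomial $g$ in $x,y,z$. For large $p$,
does the containment $g\in(x^a,y^a,z^a)^*$ in $\K[x,y,z]/(x^d+y^d-z^d)$
depend only on the class of $p$ modulo some fixed integer?
\end{question}

\end{document}
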